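\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\codim}{\operatorname{codim}}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\LL{\mathbb{L}}
\def\PP{\mathbb{P}}
\def\Kb{\overline{\K}}
\def\Vb{\overline{V}}
\def\calO{\mathcal{O}}
\def\calN{\mathcal{N}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{Rem}{Remark}

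\title{The linear preservers of non-singularity\\ in a locally large space of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a field and $V$ be a linear subspace of $\Mat_n(\K)$. De Seguins Pazzis extended Dieudonn\'e's description of the preservers of non-singularity to the case $\codim V<n-1$. We show that no bound on the codimension is needed: it suffices to control the matrices of small rank in the orthogonal $V^\bot$. If those of rank at most $4$ form a set of dimension at most $n-3$, then every linear map $V\to\Mat_n(\K)$ which strongly preserves non-singularity is $M\mapsto PMQ$ or $M\mapsto PM^TQ$ (when $\#\K\le4$, replace $4$ with $5$ and $n-3$ with $n-6$). This applies to spaces of dimension $O(n)$, instead of $n^2-O(n)$. Over an infinite field, it is enough to impose the bound $n-3$ on the matrices of rank $1$ over the algebraic closure, and that bound is optimal. We also find all the weak preservers, injective or not, on a $3$-transitive space ($4$-transitive if $\#\K=2$).
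\end{abstract}

\noindent\emph{AMS Classification:} 15A86; 15A30; 14M12

\vskip 2mm
\noindent\emph{Keywords:} linear preservers, non-singular matrices, singular subspaces, transitive spaces, determinantal representations.

\section{Introduction}

\subsection{Notations and aims}

Throughout, $\K$ is a commutative field, $\Kb$ is an algebraic closure of it, $n\ge 2$ is an integer, and $E:=\K^n$ has canonical basis $(e_1,\dots,e_n)$. We write $\Mat_n(\K)$ for the algebra of $n\times n$ matrices, $\GL_n(\K)$ for its group of units, $E_{i,j}$ for the matrix units and $m_{i,j}$ for the entries of a matrix $M$. Orthogonality in $\Mat_n(\K)$ always refers to the non-degenerate form $\langle A,M\rangle:=\tr(AM)$. For $x,y\in E$ we put $x\otimes y:=xy^T$, so that
$$\langle x\otimes y,M\rangle=y^TMx.$$

As in \cite{dSPlarge}, the maps $M\mapsto PMQ$ and $M\mapsto PM^TQ$, with $P,Q\in\GL_n(\K)$, are called \textbf{Frobenius automorphisms}. Let $V$ be a linear subspace of $\Mat_n(\K)$. A linear map $f:V\to\Mat_n(\K)$ is a \textbf{weak preserver} if it takes non-singular matrices to non-singular matrices. It is a \textbf{strong preserver} if it also takes singular matrices to singular matrices. Injectivity is part of neither definition.

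\vskip 3mm
Frobenius found the linear preservers of the complex determinant in 1897. Dieudonn\'e \cite{Dieudonne} then proved, over any field, that the bijective weak preservers on $\Mat_n(\K)$ are the Frobenius automorphisms, and the non-bijective ones were classified in \cite{dSPsing}. Nothing of the sort holds on an arbitrary subspace, where even rank-preserving maps can fail to extend (many examples are collected in \cite{GS}). The problem is thus to recognize the subspaces on which Dieudonn\'e's theorem survives.

Our starting point is a theorem of de Seguins Pazzis \cite{dSPlarge}: if $\codim V\le n-2$, then every injective strong preserver on $V$ extends to a Frobenius automorphism, apart from an exception for hyperplanes of $\Mat_3(\F_2)$. The bound $n-2$ cannot be raised. Nevertheless, we will see that most of the equations of $V$ play no role. A matrix of rank at most $k$ in $V^\bot$ is an equation of $V$ which involves only the values of $M$ on $k$ vectors, and only these ``local'' equations have to be counted.

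\begin{Not}
The \textbf{dimension} of a non-empty subset $X$ of a finite-dimensional $\K$-vector space is $\log_q\#X$ if $\K=\F_q$, and the dimension of the Zariski closure of $X$ if $\K$ is infinite. It is the usual dimension when $X$ is a linear subspace. For $k\ge1$, we set
$$R_k(V):=\{A\in V^\bot:\ \rk A\le k\}\quad\text{and}\quad\delta_k(V):=\dim R_k(V).$$
\end{Not}

Thus $\delta_1(V)\le\delta_2(V)\le\dots\le\delta_n(V)=\codim V$. The space $V$ is called \textbf{$k$-transitive} when $R_k(V)=\{0\}$. For $k\le n$, this means that $M\mapsto(Mx_1,\dots,Mx_k)$ maps $V$ onto $E^k$ whenever $x_1,\dots,x_k$ are linearly independent (see \cite{Azoff,DMR}).

\begin{Def}
A linear subspace $V$ of $\Mat_n(\K)$ is \textbf{locally large} when
$$\begin{cases}\delta_4(V)\le n-3&\text{if }\#\K\ge5,\\ \delta_5(V)\le n-6&\text{if }\#\K\le4.\end{cases}$$
\end{Def}

Both notions are invariant under Frobenius automorphisms. Here is our main result.

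\begin{theo}\label{strong}
Let $V$ be a locally large subspace of $\Mat_n(\K)$, over an arbitrary field. Then every strong preserver on $V$ extends to a Frobenius automorphism.
\end{theo}

Every subspace of codimension at most $n-3$ (at most $n-6$ if $\#\K\le4$) is locally large, but locally large spaces can be far smaller. Indeed, let $V_0$ be any locally large subspace of $\Mat_n(\F_q)$, and choose an $m$-dimensional subspace $V$ of $V_0$ uniformly at random. There are at most $q^{10n}$ matrices of rank at most $5$, and a matrix outside $V_0^\bot$ belongs to $V^\bot$ with probability at most $q^{-m}$. Hence
\begin{equation}\label{random}
V\text{ is locally large with probability at least }1-q^{10n-m}.
\end{equation}
Over an infinite field, a dimension count shows likewise that a general subspace of $V_0$ of dimension $m\ge 8n$ is locally large. By contrast, the theorem of \cite{dSPlarge} requires $\dim V\ge n^2-n+2$.

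For infinite fields, there is an optimal criterion in terms of rank $1$ matrices alone. We write $\Vb$ for the span of $V$ in $\Mat_n(\Kb)$.

\begin{theo}\label{geometric}
Assume that $\K$ is infinite, and let $V$ be a linear subspace of $\Mat_n(\K)$ with $\delta_1(\Vb)\le n-3$. Then every strong preserver on $V$ extends to a Frobenius automorphism. More generally, so does every linear map $f:V\to\Mat_n(\K)$ which takes singular matrices to singular matrices and whose range contains a non-singular matrix.
\end{theo}

In particular, the polynomial $\det_{|V}$ then has only one linear determinantal representation of size $n$, up to equivalence and transposition. For $n\ge3$, the hypothesis of Theorem \ref{geometric} holds for:
\begin{itemize}
\item every space which contains the Hankel matrices or the Toeplitz matrices, for instance the space of symmetric matrices (here $\delta_1(\Vb)=0$);
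\item every space defined by a pattern of zeros which contains no $r\times s$ zero submatrix with $r,s\ge1$ and $r+s\ge n-1$;
\item a general subspace of any dimension $m\ge n+2$.
\end{itemize}
For a general subspace of dimension at least $4$, Reichstein and Vistoli \cite{RV} proved that there are finitely many determinantal representations up to equivalence (in characteristic $0$ or greater than $n$). Theorem \ref{geometric} gives uniqueness under an explicit condition on the individual space.

We also obtain two results on weak preservers.

\begin{theo}\label{weakbij}
Let $V$ be a locally large subspace of $\Mat_n(\K)$. Then every weak preserver which maps $V$ bijectively onto itself extends to a Frobenius automorphism.
\end{theo}

\begin{theo}\label{weaktrans}
Let $V$ be a $3$-transitive subspace of $\Mat_n(\K)$, assumed to be $4$-transitive if $\#\K=2$. Let $f$ be a weak preserver on $V$. Then one of the following holds:
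\begin{enumerate}[(i)]
\item $f$ extends to a Frobenius automorphism;
\item $f$ is $M\mapsto\alpha(Mx)$ or $M\mapsto\alpha(M^Tx)$, for some $x\in E\setminus\{0\}$ and some linear map $\alpha:E\to\Mat_n(\K)$ such that $\alpha(E\setminus\{0\})\subset\GL_n(\K)$.
\end{enumerate}
\end{theo}

Let us now test the hypotheses against three examples, in which $n\ge3$.

\begin{ex}[from \cite{dSPlarge}]
Let $V$ be defined by $m_{n,1}=\dots=m_{n,n-1}=0$, so that $\delta_k(V)=n-1$ for all $k$. The map $M\mapsto M+m_{2,2}E_{1,n}$ preserves the determinant on $V$, but changes the rank of $E_{2,2}$. Hence Theorems \ref{strong} and \ref{weakbij} fail with the bound $n-1$.
\end{ex}

\begin{ex}
Let $V$ be defined by $m_{1,j}=m_{j,1}=0$ for all $j\ge3$. A rank $1$ matrix of $\Vb^\bot$ is supported in the first row or in the first column, so $\delta_1(\Vb)=n-2$. On $V$, the determinant depends on $m_{1,2}$ and $m_{2,1}$ only through their product. Exchanging these two entries is therefore a strong preserver. It changes the rank of $E_{1,2}+E_{3,2}$, so the bound in Theorem \ref{geometric} is optimal. Such partial transpositions are familiar from the study of principal minors \cite{HL}.
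\end{ex}

\begin{ex}
Suppose that $\K$ has a cyclic extension $\LL$ of degree $n$, as finite fields and $\mathbb{Q}$ do. Let $\sigma$ generate the Galois group, and identify $E$ with $\LL$. For $k\le n$, the maps $z\mapsto\sum_{i=0}^{k-1}a_i\sigma^i(z)$, with $a_i\in\LL$, form a $k$-transitive space of dimension $kn$ (see \cite{Delsarte,GQ}). Thus Theorem \ref{weaktrans} reaches the dimension $3n$ when $\#\K>2$.

Now take $k=2$ and set $u_{a,b}:z\mapsto az+b\,\sigma(z)$. By Hilbert's Theorem 90, $u_{a,b}$ is singular if and only if $a$ and $-b$ have the same norm. Hence $u_{a,b}\mapsto u_{\sigma(a),b}$ is a bijective strong preserver. A Frobenius extension of it would fix the identity, and so would be an automorphism or an anti-automorphism of algebras. It would then map $u_{0,b}=u_{b,0}\,u_{0,1}$ to $u_{0,\sigma(b)}$ for all $b$, or to $u_{0,\sigma^2(b)}$ for all $b$. This is impossible since $\sigma^2\ne\mathrm{id}$.

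So $2$-transitivity is not sufficient in Theorem \ref{weaktrans}, no bound on $\delta_2(V)$ is sufficient in Theorem \ref{strong}, and $\Vb$ cannot be replaced with $V$ in Theorem \ref{geometric}.
\end{ex}

Two gaps remain. Theorem \ref{strong} does not recover the extreme codimension $n-2$ of \cite{dSPlarge}, nor the codimensions from $n-5$ to $n-3$ when $\#\K\le4$. Moreover, we do not know whether $3$-transitivity suffices in Theorem \ref{weaktrans} when $\#\K=2$.

\subsection{Strategy of proof and layout of the article}

Like \cite{Dieudonne,dSPsing,dSPlarge}, we study a preserver $f$ through the spaces $\{M\in V: f(M)x=0\}$, which consist of singular matrices and have codimension at most $n$ in $V$. In \cite{dSPlarge}, they are identified by means of the classification of large spaces of singular matrices \cite{AL,dSPclass}. Here their dimension may be linear in $n$, which is far below the range of that classification. We replace it with a relative version of Dieudonn\'e's theorem on singular subspaces (Theorem \ref{relative}), proved in Section \ref{singular}.

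Section \ref{strongsection} derives Theorem \ref{strong} from it, by comparing two columns of $f$ at a time. Weak preservers are treated in Section \ref{weaksection}. Section \ref{geosection} is independent of the others: it proves Theorem \ref{geometric} by computing with line bundles on the determinantal hypersurface of $V$.

\section{Singular subspaces of small relative codimension}\label{singular}

\subsection{Statement of the result}

\begin{Def}
A linear subspace of $\Mat_n(\K)$ is \textbf{singular} if it does not meet $\GL_n(\K)$. A \textbf{ruling} is a subspace of the form $x\otimes E$ (first kind) or $E\otimes y$ (second kind), with $x,y\in E\setminus\{0\}$.
\end{Def}

A matrix $M$ is orthogonal to $x\otimes E$ if and only if $Mx=0$, and to $E\otimes y$ if and only if $M^Ty=0$. Each rank $1$ matrix lies in exactly one ruling of each kind. The sum of two rank $1$ matrices has rank $2$ if and only if no ruling contains them both.

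\begin{theo}\label{relative}
Let $V$ be a linear subspace of $\Mat_n(\K)$ which is locally large or satisfies the hypothesis of Theorem \ref{weaktrans}. Let $S$ be a singular subspace of $V$ such that $\dim V/S\le n$. Then $S^\bot$ contains a ruling.
\end{theo}

The case $V=\Mat_n(\K)$, for every $n$ and every field, is Dieudonn\'e's theorem \cite{Dieudonne}.

\subsection{The orthogonal of a singular subspace}

We first show that the orthogonal of any singular subspace contains many matrices of small rank. For infinite fields, this comes from a classical computation of Flanders \cite{Flanders}.

\begin{lemme}\label{cross}
Assume that $\K$ is infinite. Let $S$ be a singular subspace of $\Mat_n(\K)$, let $M\in S$ have maximal rank in $S$, and let $x\in\Ker M$ and $y\in\Ker M^T$ be non-zero. Then the space $S^\bot\cap(x\otimes E+E\otimes y)$ contains $x\otimes y$ and has dimension at least $n$.
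\end{lemme}

\begin{proof}
After a change of bases, $M=\begin{bmatrix}I_r&0\\0&0\end{bmatrix}$ with $r<n$, and $x=y=e_n$. Let $A\in S$ have upper-left $r\times r$ block $A_1$. For $i,j>r$, let $l_i$ and $c_j$ consist of the first $r$ entries of the $i$-th row and of the $j$-th column of $A$. The minor of $M+tA$ on the rows $1,\dots,r,i$ and the columns $1,\dots,r,j$ is
$$t\,a_{i,j}\det(I_r+tA_1)-t^2\,l_i\adj(I_r+tA_1)\,c_j.$$
It vanishes for all $t\in\K$, whence $a_{i,j}=0$ and $l_ic_j=0$. In particular $x\otimes y\in S^\bot$.

The last row and the last column of $A$ are thus determined by the pair $(l_n,c_n)$. These pairs form a totally isotropic subspace for the non-degenerate quadratic form $(l,c)\mapsto lc$ on $\K^{2r}$, so they form a space of dimension at most $r$. Now $x\otimes E+E\otimes y$ is the space of linear forms in the $2n-1$ entries of the last row and column. Its intersection with $S^\bot$ therefore has dimension at least $2n-1-r\ge n$.
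\end{proof}

For finite fields, we compute moments of the size of the kernel instead. The identities used below are special cases of Delsarte's duality relations \cite{Delsarte}.

\begin{lemme}\label{moments}
Let $S$ be a singular subspace of $\Mat_n(\F_q)$. Set $\nu:=q^n$, and let $N_r$ be the number of rank $r$ matrices in $S^\bot$. Then
\begin{equation}\label{first}
(q-1)N_1>(q-2)\,\nu.
\end{equation}
If $q=2$ and $n\ge3$, then also
\begin{equation}\label{third}
(7\nu^2+56)N_1+168N_3\ge6\nu^3+7\nu^2+8.
\end{equation}
\end{lemme}

\begin{proof}
Let $\mu_j$ be the average, over $M\in S$, of the number of linearly independent $j$-tuples in $\Ker M$. For a $j$-dimensional subspace $U$ of $E$, duality shows that the proportion of the matrices of $S$ which vanish on $U$ is $\nu^{-j}\,\#\{A\in S^\bot:\im A\subset U\}$. Therefore
$$\nu^j\mu_j=\sum_{A\in S^\bot}\#\{\text{independent $j$-tuples whose span contains }\im A\}.$$
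In particular $\nu\mu_1=\nu-1+(q-1)N_1$. Since $S$ is singular, $\mu_1\ge q-1$, and \eqref{first} follows.

Let $q=2$. A plane has $6$ ordered bases and a $3$-dimensional space has $168$, so
\begin{align*}
\nu\mu_1&=\nu-1+N_1,\\
\nu^2\mu_2&=(\nu-1)(\nu-2)+3(\nu-2)N_1+6N_2,\\
\nu^3\mu_3&=(\nu-1)(\nu-2)(\nu-4)+7(\nu-2)(\nu-4)N_1+42(\nu-4)N_2+168N_3.
\end{align*}
For $M\in S$, the number $t:=\#\Ker M$ belongs to $\{2,4,8,\dots\}$, whence
$$0\le(t-2)(t-4)(t-8)=(t-1)(t-2)(t-4)-7(t-1)(t-2)+21(t-1)-21.$$
Averaging over $S$ gives
\begin{align*}
0&\le\nu^3(\mu_3-7\mu_2+21\mu_1-21)\\
&=-6\nu^3-7\nu^2-8+(7\nu^2+56)N_1-168N_2+168N_3,
\end{align*}
which implies \eqref{third}.
\end{proof}

For the remainder of Section \ref{singular}, we take $V$ and $S$ as in Theorem \ref{relative} and assume, seeking a contradiction, that $S^\bot$ contains no ruling. Note that
\begin{equation}\label{index}
V^\bot\subset S^\bot\quad\text{and}\quad\dim S^\bot/V^\bot\le n.
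\end{equation}

\subsection{The case of an infinite field}

Choose $M_1\in S$ of maximal rank, and non-zero vectors $x_1\in\Ker M_1$ and $y_1\in\Ker M_1^T$. Each of the conditions $\rk M=\rk M_1$, $Mx_1\ne0$ and $M^Ty_1\ne0$ defines a non-empty Zariski-open subset of $S$, so some $M_2\in S$ satisfies all three. Choose non-zero vectors $x_2\in\Ker M_2$ and $y_2\in\Ker M_2^T$. Then $x_1,x_2$ are linearly independent, and so are $y_1,y_2$.

Set $T_i:=S^\bot\cap(x_i\otimes E+E\otimes y_i)$. By Lemma \ref{cross}, $\dim T_i\ge n$. Moreover $T_1\cap T_2\subset\Vect(x_1\otimes y_2,\,x_2\otimes y_1)$. We draw two conclusions from \eqref{index}.
\begin{itemize}
\item The space $T_1+T_2$ has dimension at least $2n-2$, and its matrices have rank at most $4$. Its intersection with $V^\bot$ has dimension at least $n-2$, so $V$ is not locally large.
\item The space $T_1\oplus\K\,(x_2\otimes y_2)$ has dimension at least $n+1$, and its matrices have rank at most $3$. It meets $V^\bot$ non-trivially, so $V$ is not $3$-transitive.
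\end{itemize}
This is the required contradiction.

\subsection{The case of a locally large space over a finite field}

Let $\K=\F_q$ and assume that $V$ is locally large. We keep the notations of Lemma \ref{moments}. Let $\Omega$ be the set of rank $1$ matrices of $S^\bot$, and let $p$ be the number of pairs $(A,B)\in\Omega^2$ such that $\rk(A+B)=2$. We estimate $p$ in two ways.

Two matrices of rank $2$ which are congruent modulo $V^\bot$ differ by an element of $R_4(V)$. Hence $N_2\le\nu\,\#R_4(V)$ by \eqref{index}. A rank $2$ matrix is the sum of an ordered pair of rank $1$ matrices in exactly $q(q+1)$ ways, this being the number of rank $1$ idempotents in $\Mat_2(\F_q)$. Therefore
\begin{equation}\label{upper}
p\le q(q+1)\,\nu\,\#R_4(V).
\end{equation}
Next, choose a ruling $L$ for which $s:=\#(\Omega\cap L)$ is maximal. As $L\not\subset S^\bot$, we have $s<\nu/q$. Each element of $\Omega$ shares a ruling with at most $2s$ elements of $\Omega$, and each element of $\Omega\setminus L$ shares a ruling with at most $q-1$ elements of $\Omega\cap L$. Therefore
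\begin{equation}\label{lower}
p\ge N_1(N_1-2s)\quad\text{and}\quad p\ge2(N_1-s)(s-q+1).
\end{equation}

If $q\ge5$, then $N_1>\frac34\nu$ by \eqref{first}, and $s<\frac15\nu$. So \eqref{lower} gives $p>\frac{21}{80}\nu^2$, whereas \eqref{upper} gives $p\le\frac{q+1}{q^2}\nu^2\le\frac6{25}\nu^2$. This is a contradiction.

Assume now that $q\le4$, so that $n\ge6$ and $\#R_5(V)\le\nu/q^6$.

\begin{claim}\label{many}
One has $N_1\ge\frac{3\nu}{2q}$.
\end{claim}

\begin{proof}
For $q\ge3$, this follows from \eqref{first}. Let $q=2$. Fix a class of $S^\bot/V^\bot$ and a non-zero vector $x\in E$. The rank $3$ matrices in this class whose image contains $x$ have their differences in $R_5(V)$, so there are at most $\nu/64$ of them. Summing over the classes and over $x$ gives $7N_3\le\nu^3/64$. Then \eqref{third} yields $(7\nu^2+56)N_1\ge\frac{45}8\nu^3$, and so $N_1\ge\frac34\nu$ since $\nu\ge64$.
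\end{proof}

\begin{claim}\label{pairs}
One has $p\ge N_1^2/4$.
\end{claim}

\begin{proof}
If $s\le\frac38N_1$, use the first inequality in \eqref{lower}. Otherwise, Claim \ref{many} gives $\frac38N_1<s\le\frac23N_1$ and $s>\frac9{16}q^5\ge18$. Then $s(N_1-s)\ge\frac29N_1^2$ and $s-q+1\ge\frac56s$. The second inequality in \eqref{lower} now gives $p\ge\frac{10}{27}N_1^2$.
\end{proof}

Combining both claims with \eqref{upper}, we find $\frac9{16q^2}\le\frac{q(q+1)}{q^6}$, i.e.\ $9q^3\le16(q+1)$. This is false for every $q\ge2$.

\subsection{The case of a transitive space over a finite field}

Let $\K=\F_q$, and let $V$ satisfy the hypothesis of Theorem \ref{weaktrans}. If $n\le3$, then $V=\Mat_n(\K)$ and Dieudonn\'e's theorem applies. So we assume $n\ge4$, and keep the notations $\Omega$, $\nu$ and $N_r$.

\begin{claim}\label{few}
One has $N_1\le q^{n-1}+q^2-q-1$.
\end{claim}

\begin{proof}
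By \eqref{first}, $\Omega$ is non-empty. Choose a ruling $L$ such that $L_0:=L\cap S^\bot$ has maximal dimension $d$; then $1\le d\le n-1$. By symmetry, we may assume that $L=x\otimes E$.

As $L_0\cap V^\bot=\{0\}$, there are at most $q^{n-d}$ classes in $S^\bot$ modulo $V^\bot+L_0$. Since $R_3(V)=\{0\}$, two matrices of rank at most $1$ in the same class differ by an element of $L_0$. Hence the zero class contains exactly $q^d-1$ elements of $\Omega$.

Suppose that another class contains an element $x'\otimes y'$ of $\Omega$. Then $x'\notin\K x$, and all the elements of $\Omega$ in that class have the form $(x'+\lambda x)\otimes y'$ with $\lambda\in\K$. There are at most $q$ of them. If there are at least two, then $\dim S^\bot\cap(E\otimes y')\ge2$, so $d\ge2$. Therefore
$$N_1\le\begin{cases}(q-1)+(q^{n-1}-1)&\text{if }d=1,\\(q^d-1)+q\,(q^{n-d}-1)&\text{if }2\le d\le n-1.\end{cases}$$
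Both expressions are at most $q^{n-1}+q^2-q-1$.
\end{proof}

If $q\ge3$, then Claim \ref{few} and \eqref{first} give
$$q^{n-1}(q^2-3q+1)<(q-1)(q^2-q-1)<q^3,$$
which contradicts $n\ge4$.

Finally, let $q=2$, so that $R_4(V)=\{0\}$. The elements of $\Omega\cup\{0\}$ lie in $N_1+1$ distinct classes of $S^\bot/V^\bot$, and none of these classes contains a rank $3$ matrix. In any other class, the images of two distinct rank $3$ matrices have no plane in common, as otherwise their difference would belong to $R_4(V)$. There are fewer than $\nu^2/6$ planes in $E$, and $7$ in each $3$-dimensional subspace. Hence $N_3\le(\nu-1-N_1)\,\nu^2/42$, and \eqref{third} yields
$$(3\nu^2+56)N_1\ge2\nu^3+11\nu^2+8.$$
Since $\nu\ge16$, this contradicts the bound $N_1\le\nu/2+1$ of Claim \ref{few}. The proof of Theorem \ref{relative} is complete.

\section{The strong preservers on a locally large space}\label{strongsection}

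\subsection{Singular matrices in general position}

The next two lemmas provide the singular matrices on which a preserver will be tested.

\begin{lemme}\label{kernels}
Let $V$ be locally large, and let $z,w\in E\setminus\{0\}$. Then some $M\in V$ satisfies $\Ker M=\K z$ and $\Ker M^T=\K w$.
\end{lemme}

\begin{proof}
We may assume that $z=w=e_n$. We must show that
$$W:=\biggl\{M'\in\Mat_{n-1}(\K):\ \begin{bmatrix}M'&0\\0&0\end{bmatrix}\in V\biggr\}$$
is not singular. By duality, $W^\bot$ consists of the upper-left $(n-1)\times(n-1)$ blocks of the matrices of $V^\bot$. A matrix whose block has rank $r$ has rank at most $r+2$.

Suppose that $W$ is singular. If $\K$ is infinite, Lemma \ref{cross} gives a linear subspace of $R_2(W)$ of dimension $n-1$. Its preimage in $V^\bot$ is included in $R_4(V)$, contradicting $\delta_4(V)\le n-3$.

If $\K=\F_q$, apply Lemma \ref{moments} to $W$, with $\nu=q^{n-1}$. For $q\ge3$ we have $N_1\le\#R_3(V)\le\nu/q^2$, which contradicts \eqref{first}. For $q=2$, both $N_1$ and $N_3$ are at most $\#R_5(V)\le\nu/32$, which contradicts \eqref{third}.
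\end{proof}

\begin{lemme}\label{general}
Let $V$ be locally large. Let $U\subset H$ be proper linear subspaces of $E$ such that $\dim U\le1$ and $V^\bot\cap(U\otimes E)=\{0\}$. Then there exist $z\in E\setminus H$ and $w\in E\setminus\{0\}$ such that
$$V^\bot\cap(U\otimes E+z\otimes E)=\{0\}\quad\text{and}\quad V^\bot\cap(U\otimes E+E\otimes w)=\{0\}.$$
\end{lemme}

\begin{proof}
Set $n':=n-\dim U$, and choose an $n'\times n$ matrix $J$ with kernel $U$. The set
$$\Gamma:=\{JA:\ A\in R_2(V),\ \rk JA\le1\}$$
is stable under scalar multiplication and has dimension at most $n-3$. Let $\Gamma_1\subset\K^{n'}$ be the union of the images of its elements, and $\Gamma_2\subset E$ the union of the images of their transposes. Both sets have dimension at most $n-3$. Indeed, if $\K$ is finite, each line included in $\Gamma$ contributes just one line to each of them. If $\K$ is infinite, each is a finite union of images of $\Gamma$ under linear maps, namely those which extract a column or a row.

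As $n'\ge n-1$, the space $\K^{n'}$ is not the union of $\Gamma_1$ and of the proper subspace $JH$. Choose $z$ with $Jz\notin\Gamma_1\cup JH$, and choose $w\notin\Gamma_2$.

Suppose that a non-zero matrix $A$ lies in one of the two intersections. Then $A\in R_2(V)$, and $JA\ne0$ because $A\notin U\otimes E$. So $JA$ has rank $1$, and either $\im(JA)=\K Jz$ or $\im(JA)^T=\K w$. This contradicts the choice of $z$ and $w$.
\end{proof}

\subsection{The rulings attached to a preserver}\label{attached}

Let $V$ be as in Theorem \ref{relative}, and let $f$ be a weak preserver on $V$. For $A\in\Mat_n(\K)$ and $x,y\in E$, define linear forms on $V$ by
$$\pi(A):M\mapsto\langle A,M\rangle\quad\text{and}\quad b(x,y):M\mapsto y^Tf(M)x.$$
Then $\pi$ is linear with kernel $V^\bot$, and $b$ is bilinear.

For $x\ne0$, the space $S_x:=\{M\in V:f(M)x=0\}$ is singular and has codimension at most $n$ in $V$. By Theorem \ref{relative}, we may choose a ruling $L_x\subset S_x^\bot$, depending only on the line $\K x$. The linear forms on $V$ which vanish on $S_x$ are the forms $b(x,y)$ with $y\in E$, hence
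\begin{equation}\label{inclusion}
\pi(L_x)\subset b(x,E).
\end{equation}
If $V^\bot\cap L_x=\{0\}$, then $\pi(L_x)$ has dimension $n$. In that case, there is a unique isomorphism $B_x:E\to L_x$ such that
\begin{equation}\label{lift}
\forall y\in E,\quad b(x,y)=\pi(B_xy).
\end{equation}
If moreover $L_x=z\otimes E$, then $B_xy=z\otimes P^Ty$ for some $P\in\GL_n(\K)$, and \eqref{lift} reads
\begin{equation}\label{column}
\forall M\in V,\quad f(M)x=PMz.
\end{equation}
Since $Vz=E$, this identity determines $P$. The main step is to show that $P$ does not depend on $x$.

\begin{lemme}\label{twocolumns}
Assume that $V$ is locally large. Let $x_1,x_2\in E\setminus\{0\}$ satisfy
$$L_{x_1}=z_1\otimes E,\quad L_{x_2}\ne L_{x_1}\quad\text{and}\quad V^\bot\cap(L_{x_1}+L_{x_2})=\{0\}.$$
Let $P\in\GL_n(\K)$ be such that $f(M)x_1=PMz_1$ for all $M\in V$. Then there is a vector $z_2$ such that $L_{x_2}=z_2\otimes E$ and $f(M)x_2=PMz_2$ for all $M\in V$.
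\end{lemme}

\begin{proof}
As $L_{x_1}\ne L_{x_2}$, the vector $x_3:=x_1+x_2$ is non-zero. Write $L_i:=L_{x_i}$ for $i\le3$, and $B_i:=B_{x_i}$ for $i\le2$. By \eqref{inclusion}, there is a linear map $\eta:L_3\to E$ such that $\pi(A)=b(x_3,\eta(A))$ for all $A\in L_3$. By \eqref{lift}, the linear map
$$\theta:A\in L_3\longmapsto A-B_1\eta(A)-B_2\eta(A)$$
takes its values in $R_3(V)$. Its rank is therefore at most $n-3$, so $Z:=\Ker\theta$ has dimension at least $3$. Note that $\eta$ is injective on $Z$.

Suppose that $L_2$ is of the second kind, so that $L_1\cap L_2$ is a line. For a non-zero $y\in\eta(Z)$, the rank $1$ matrices $B_1y$ and $B_2y$ have their sum in $L_3$, hence they lie in a common ruling. That ruling is $L_1$ or $L_2$, according to its kind, so $B_1y$ or $B_2y$ belongs to $L_1\cap L_2$. Thus $\eta(Z)$ is included in the union of two lines, which is absurd.

Therefore $L_2=z_2\otimes E$ for some $z_2\notin\K z_1$. A ruling which is not included in $L_1+L_2$ meets that space in dimension at most $2$. Since $Z\subset L_3\cap(L_1+L_2)$, we deduce that $L_3=(\lambda z_1+\mu z_2)\otimes E$ for some $(\lambda,\mu)\ne(0,0)$.

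Now $\theta$ takes its values in $V^\bot\cap(L_1+L_2)=\{0\}$. Hence $\eta$ is bijective, and $B_1y+B_2y\in L_3$ for all $y\in E$. Writing $B_1y=z_1\otimes P^Ty$ and $B_2y=z_2\otimes P_2^Ty$, we obtain $\mu P=\lambda P_2$. Both matrices are non-singular, so $\lambda\mu\ne0$, and we get $P_2=P$ after rescaling $z_2$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{strong}}

Let $f$ be a strong preserver on a locally large space $V$.

\begin{claim}\label{reach}
For all $z,w\in E\setminus\{0\}$, there exists $x\ne0$ such that $L_x=z\otimes E$ or $L_x=E\otimes w$.
\end{claim}

\begin{proof}
Take $M$ as in Lemma \ref{kernels}. Then $f(M)$ is singular, so $M\in S_x$ for some $x\ne0$. Hence $L_x$ is orthogonal to $M$, and only the two stated rulings have this property.
\end{proof}

Lemma \ref{general}, with $U=H=\{0\}$, and Claim \ref{reach} provide a vector $x_1\ne0$ such that $V^\bot\cap L_{x_1}=\{0\}$. Replacing $f$ with the map $M\mapsto f(M^T)$ on the transposed space if necessary, we may assume that $L_{x_1}=z_1\otimes E$. By \eqref{column}, there is a matrix $P\in\GL_n(\K)$ such that $f(M)x_1=PMz_1$ for all $M\in V$. Consider the linear subspace
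$$H:=\{z\in E:\ \exists x\in E,\ \forall M\in V,\ f(M)x=PMz\},$$
which contains $z_1$.

Suppose that $H\ne E$. Choose $z\notin H$ and $w$ by Lemma \ref{general}, with $U=\K z_1$. By Claim \ref{reach}, some $L_{x_2}$ equals $z\otimes E$ or $E\otimes w$. In either case, Lemma \ref{twocolumns} applies to $x_1$ and $x_2$. It shows that $L_{x_2}=z_2\otimes E$ for some $z_2\in H$. Then $z\in\K z_2\subset H$, a contradiction.

Hence $H=E$. Applying this to $e_1,\dots,e_n$, we find $G\in\Mat_n(\K)$ such that $f(M)G=PM$ for all $M\in V$. A non-zero vector $z\in\Ker G$ would give $z\otimes E\subset V^\bot$, which is excluded since $\delta_1(V)<n$. So $G$ is non-singular and $f(M)=PMG^{-1}$ on $V$. This proves Theorem \ref{strong}.

\section{The weak preservers}\label{weaksection}

\begin{proof}[Proof of Theorem \ref{weakbij}]
We use a standard observation (see \cite{Dixon}). The set $\Sigma$ of singular matrices of $V$ is Zariski-closed in $V$, and $f^{-1}(\Sigma)\subset\Sigma$. The non-increasing sequence of closed sets $f^{-k}(\Sigma)$ is stationary. Since $f$ is bijective, this forces $f^{-1}(\Sigma)=\Sigma$. Thus $f$ is a strong preserver, and Theorem \ref{strong} applies.
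\end{proof}

For Theorem \ref{weaktrans}, we rely on the main theorem of \cite{dSPsing}: over any field and for $n\ge2$, every weak preserver on the full space $\Mat_n(\K)$ has one of the forms (i) and (ii) of Theorem \ref{weaktrans}.

\begin{proof}[Proof of Theorem \ref{weaktrans}]
It suffices to extend $f$ to a weak preserver on $\Mat_n(\K)$. We use the notations of Section \ref{attached}. Every ruling meets $V^\bot$ trivially, so $B_x$ is defined for all $x\ne0$. Set $B_0:=0$. For $x,x',y\in E$ and $\lambda\in\K$, identity \eqref{lift} gives
$$B_{\lambda x+x'}\,y-\lambda B_xy-B_{x'}y\in R_3(V)=\{0\}.$$
Hence $(x,y)\mapsto B_xy$ is bilinear. We may then define an endomorphism $F$ of $\Mat_n(\K)$ by
$$y^TF(M)x=\langle B_xy,M\rangle\quad\text{for all }x,y\in E.$$
It extends $f$, by \eqref{lift}. If $F(M)x=0$ with $x\ne0$, then $M$ is orthogonal to the ruling $L_x$, so $M$ is singular. Therefore $F$ is a weak preserver.
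\end{proof}

\begin{Rem}
On a space which is merely locally large, an injective weak preserver need not extend to a Frobenius automorphism. Let $\K$ be finite and $n=2r$ with $r\ge21$. By \eqref{random}, the space $\{M:Me_1\in\K^r\times\{0\}\}$ has a locally large subspace $V$ of dimension $10n+1\le r^2$. Choose a linear injection $\beta:V\to\Mat_r(\K)$ and a linear bijection $\alpha$ from $\K^r\times\{0\}$ onto a subfield of $\Mat_r(\K)$. Then
$$M\longmapsto\begin{bmatrix}\alpha(Me_1)&\beta(M)\\0&\alpha(Me_1)\end{bmatrix}$$
is an injective weak preserver on $V$. It is not a strong one, since Lemma \ref{kernels} provides a singular $M\in V$ with $Me_1\ne0$.
\end{Rem}

\section{The rank one criterion over an infinite field}\label{geosection}

We now prove Theorem \ref{geometric}. The use of kernel and cokernel sheaves to study determinantal representations is classical, see \cite{Beauville}. When $\delta_1(\Vb)=0$, the irreducibility and normality statements below belong to Eisenbud's theory of $1$-generic matrices \cite{Eisenbud}.

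\subsection{The determinantal hypersurface}

In this section, all varieties are taken over $\Kb$. Assume that $\K$ is infinite and $\delta_1(\Vb)\le n-3$, so that $n\ge3$. Set $m:=\dim V$. The variety
$$Z:=\{([x],[y])\in\PP^{n-1}\times\PP^{n-1}:\ x\otimes y\in\Vb^\bot\}$$
has dimension at most $n-4$ (it is empty if $n=3$). It is cut out by $m$ hyperplanes in the Segre variety, which has dimension $2n-2$. Hence $m\ge n+2$.

Let $U\subset\PP^{n-1}$ be the complement of the first projection of $Z$. It is the open set of the points $[x]$ such that $\Vb x=\Kb^n$, and its complement has codimension at least $3$. Define
$$X:=\{M\in\Vb:\ \det M=0\},\qquad X^\circ:=\{M\in X:\ \rk M=n-1,\ \Ker M\in U\}.$$

\begin{claim}\label{hypersurface}
The polynomial $\det_{|\Vb}$ is non-zero and irreducible, and its differential vanishes nowhere on $X^\circ$. The set $X\setminus X^\circ$ is closed of dimension at most $m-3$. The hypersurface $X$ is normal, and $X\cap V$ is dense in it.
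\end{claim}

\begin{proof}
The set $X$ is the image of $I:=\{(M,[x])\in\Vb\times\PP^{n-1}:Mx=0\}$. The part $I_U$ of $I$ which lies over $U$ is a vector bundle of rank $m-n$, so it is irreducible of dimension $m-1$.

For $j\ge1$, the fibres of $Z$ over the locus $\{[x]:\dim\Vb x=n-j\}$ have dimension $j-1$. That locus thus has dimension at most $n-3-j$, while the fibres of $I$ over it have dimension $m-n+j$. Therefore $\dim(I\setminus I_U)\le m-3$.

It follows that $X\ne\Vb$, so $X$ has pure dimension $m-1$. Hence $I_U$ dominates $X$, and $X$ is irreducible. As $I_U$ is a vector bundle defined over $\K$ on an open subset of $\PP^{n-1}$, its $\K$-points are dense. So $X\cap V$ is dense in $X$.

Let $X_2$ be the set of matrices of $X$ with rank at most $n-2$. The fibres of $I$ over $X_2$ have positive dimension, and $\dim I=\dim X$, so $X_2\ne X$. The preimage of $X_2$ in $I$ is then a closed set which does not contain $I_U$, so it has dimension at most $m-2$. Hence $\dim X_2\le m-3$. Now $X\setminus X^\circ$ is the union of $X_2$ and of the image of $I\setminus I_U$, so it is closed of dimension at most $m-3$.

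At a point $M\in X^\circ$ with $\Ker M=\Kb x$ and $\Ker M^T=\Kb y$, the differential of the determinant is a non-zero multiple of $M'\mapsto y^TM'x$. This form is non-zero on $\Vb$ because $[x]\in U$. Therefore $\det_{|\Vb}$ is irreducible and $X$ is smooth along $X^\circ$. By Serre's criterion, a hypersurface which is smooth in codimension $1$ is normal.
\end{proof}

In particular $V$ contains a non-singular matrix, so it suffices to prove the second assertion of Theorem \ref{geometric}. Let $f$ be as in that assertion, and extend it linearly to $\Vb$. The non-zero form $\det\circ f$ has degree $n$ and vanishes on $X\cap V$. By Claim \ref{hypersurface}, there is a scalar $\lambda\ne0$ such that
\begin{equation}\label{samedet}
\forall M\in\Vb,\quad\det f(M)=\lambda\det M.
\end{equation}
The differential of the determinant vanishes at the matrices of rank at most $n-2$. Differentiating \eqref{samedet}, we deduce that $\rk f(M)=n-1$ for all $M\in X^\circ$.

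\subsection{Sorting out the kernel of $f(M)$}

Consider the smooth variety
$$Y:=\{([M],[x])\in\PP(\Vb)\times U:\ Mx=0\}.$$
It is a projective bundle over $U$, with fibres of dimension $m-n-1\ge1$. Every line bundle on $Y$ is therefore the restriction of a bundle $\calO(a,b)$ on $\PP(\Vb)\times\PP^{n-1}$. We identify $\PP(X^\circ)$ with a dense open subset of $Y$, through $[M]\mapsto([M],\Ker M)$.

The maps $[M]\mapsto\Ker f(M)$ and $[M]\mapsto\Ker f(M)^T$ are morphisms from $\PP(X^\circ)$ to $\PP^{n-1}$. As $Y$ is smooth, they are given by columns $u$ and $u'$ of $n$ global sections of some line bundles $\calO(a,b)$ and $\calO(a',b')$ on $Y$, where each column vanishes only in codimension at least $2$, and nowhere on $\PP(X^\circ)$.

\begin{claim}\label{bidegree}
One of the pairs $(a,b)$ and $(a',b')$ equals $(0,1)$.
\end{claim}

\begin{proof}
We have $\adj f(M)=g\,u\,(u')^T$ for a non-zero rational section $g$ of the bundle $\calO(n-1-a-a',-b-b')$. Since $u\,(u')^T$ vanishes on no divisor, $g$ has no pole, and so it is a global section. Restricting $u$, $u'$ and $g$ to a general fibre of $Y\to U$, we obtain
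\begin{equation}\label{range}
a\ge0,\quad a'\ge0\quad\text{and}\quad a+a'\le n-1.
\end{equation}

By Claim \ref{hypersurface} and Bertini's theorem, a general plane $\Pi\subset\PP(\Vb)$ meets $\PP(X)$ along a smooth curve $C$ of degree $n$ which is included in $\PP(X^\circ)$. Let $G(M)$ be any of the matrices $M$, $f(M)$ and $f(M)^T$. The transpose of $G$ defines an exact sequence
$$0\longrightarrow\calO_\Pi(-1)^n\longrightarrow\calO_\Pi^n\longrightarrow\calN\longrightarrow0,$$
where $\calN$ is the line bundle on $C$ dual to the kernel bundle of $G$. Thus $\chi(\calN)=n$. As $C$ has genus $(n-1)(n-2)/2$, the Riemann--Roch theorem gives $\deg\calN=n(n-1)/2$.

For the three choices of $G$, the bundle $\calN$ is the restriction to $C$ of $\calO(0,1)$, of $\calO(a,b)$ and of $\calO(a',b')$, respectively. Since $\calO(1,0)$ has degree $n$ on $C$, we deduce that
$$a=(1-b)\,\frac{n-1}2\quad\text{and}\quad a'=(1-b')\,\frac{n-1}2.$$
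If $a=0$ or $a'=0$, the claim follows. Otherwise, \eqref{range} forces $b=0$ and $a=(n-1)/2$.

In that case, the entries of $u$ are regular functions on $X^\circ$ which are homogeneous of degree $a$. They extend to $X$ by normality, so they are restrictions of forms of degree $a$ on $\Vb$. The entries of $f(M)u(M)$ are then forms of degree $a+1<n$ which vanish on $X$, so they are zero. By \eqref{samedet}, this gives $u=0$, a contradiction.
\end{proof}

\subsection{Completing the proof of Theorem \ref{geometric}}

Replacing $f$ with $M\mapsto f(M)^T$ if necessary, we may assume that $(a,b)=(0,1)$. The sections of $\calO(0,1)$ on the projective bundle $Y$ come from $U$, and they extend to $\PP^{n-1}$ because the complement of $U$ has codimension at least $2$. Hence $u=Gx$ for some non-zero constant matrix $G\in\Mat_n(\Kb)$.

Thus, for $[x]\in U$, the linear map $M\mapsto f(M)Gx$ on $\Vb$ vanishes on the kernel of the surjection $M\mapsto Mx$. So there is a unique matrix $P([x])$ such that $f(M)Gx=P([x])\,Mx$ for all $M\in\Vb$. By Cramer's rule, $P$ is a regular map on $U$. It extends to $\PP^{n-1}$, hence it is constant. We obtain
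\begin{equation}\label{intertwine}
\forall M\in V,\quad f(M)\,G=P\,M.
\end{equation}
This is a homogeneous linear system in $(G,P)$ with coefficients in $\K$. It therefore has a solution over $\K$ with $G\ne0$, which we now fix.

Taking $M$ non-singular and using \eqref{samedet}, we see that $G$ and $P$ have the same rank $r\ge1$. By \eqref{intertwine}, $\Vb^\bot$ contains $x\otimes y$ for all $x\in\Ker G$ and $y\in\im P^T$, these spaces being taken over $\Kb$. If $r<n$, such matrices form a variety of dimension $(n-r)+r-1=n-1$, contradicting $\delta_1(\Vb)\le n-3$. So $G$ and $P$ are non-singular, and $f(M)=PMG^{-1}$ for all $M\in V$. This proves Theorem \ref{geometric}.

\end{document}
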